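\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}
\def\OO{\mathcal{O}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\subjclass[2020]{Primary 13A02, secondary 14N05, 14J60}
\keywords{Weak Lefschetz property, complete intersection, syzygy bundle, del Pezzo surface, K3 surface}
\title{Complete Intersections on Surfaces and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A=\C[x_0,\ldots,x_m]/(f_0,\ldots,f_m)$ be a graded artinian complete intersection such that $f_3,\ldots,f_m$ define a smooth nondegenerate surface $X$, with $m\geq 4$. We show that a general linear form is injective from $A_{t-1}$ to $A_t$ whenever $2t\leq\deg f_0+\deg f_1+\deg f_2$. Hence $A$ has the Weak Lefschetz Property for every choice of $f_0,f_1,f_2$, of any degrees, if $X$ is a quartic del Pezzo surface. The same holds if $X$ is a K3 surface and the three degrees have even sum. Many singular surfaces are also allowed.
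\end{abstract}
\maketitle

\section{Introduction}
A graded artinian algebra $A=\C[x_0,\ldots,x_m]/I$ has the Weak Lefschetz Property (WLP) when all the maps $\mu_z\colon A_{t-1}\to A_t$ induced by a general linear form $z$ have maximal rank. A conjecture going back to \cite{RRR} predicts the WLP for every complete intersection. It is known for $m\leq2$ \cite{HMNW}, for monomial ideals \cite{RRR}, when one degree is roughly as large as the sum of the others \cite{MM}, and for four forms of the same degree $d\leq5$ \cite{BMMN1}.

Alzati and Re \cite{AR} proved the WLP for at most five quadrics. For generators of the same degree $d$, they also proved that $\mu_z$ is injective for $t\leq d$. Five quadrics were later shown to have the Strong Lefschetz Property \cite{BFP}, and six quadrics to have it in degree one \cite{BF}. The injectivity range was enlarged in \cite{BM}, and then to $t\leq(3d-1)/2$ in \cite{BMMN2}.

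Here we keep only $m-2$ of the generators under control and let the other three be completely arbitrary. Let $X=V(f_3,\ldots,f_m)$, with $m\geq4$ and $\deg f_i\geq2$ for $i\geq3$, and assume the following.
\begin{itemize}
\item[$(*)$] The surface $X$ is reduced, and either it is smooth or no line is contained in all of its irreducible components.
\end{itemize}
Our first main result, Theorem \ref{thm:inj}, says that $\mu_z\colon A_{t-1}\to A_t$ is then injective for
$$2t\leq \deg f_0+\deg f_1+\deg f_2 .$$
By Bertini's theorem, $(*)$ can always be arranged if $f_0,f_1,f_2$ are the generators of lowest degree. This gives an injectivity range for all complete intersections, see Corollary \ref{cor:all}.

The second main result, Theorem \ref{thm:WLP}, gives the full WLP for complete intersections satisfying $(*)$ of the types
$$(a,b,c,2,2)\ \text{ for all } a,b,c,\qquad (a,b,c,2,3)\text{ and }(a,b,c,2,2,2)\ \text{ for } a+b+c\text{ even}.$$
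The theorem of Alzati and Re on five quadrics is the case $a=b=c=2$ of the first family. We do not prove the general conjecture. Remark \ref{rmk:limits} indicates where the method stops.

The use of the rank two syzygy bundle comes from \cite{HMNW}, see also \cite{BK}. Differentiating a sub-bundle along the fibers of an incidence variety is the method behind the Grauert--M\"ulich theorem, see \cite{Ba}, and a parallel computation is the basis of \cite{AR}. Determinants of two syzygies also appear in \cite{BMMN2}. The delicate case for us is that of equality in the bound above, where the derivative of the sub-bundle need not vanish. We show that it defines a foliation on the space of hyperplanes, and we descend the sub-bundle along the leaves.

Section \ref{sec:setup} fixes the notation and turns a failure of injectivity into a family of syzygies. Section \ref{sec:sub} bounds the line subsheaves of the syzygy bundle. Section \ref{sec:diff} constructs the foliation, and Section \ref{sec:line} excludes the case in which it comes from a line of $X$. The theorems are proved in Section \ref{sec:app}.

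\section{General setup}\label{sec:setup}
\subsection*{Notations}
Let $m\geq4$, $U^*=\langle x_0,\ldots,x_m\rangle$ and $\PP^m=\PP(U)$. Let $f_0,\ldots,f_m$ be forms of degrees $d_0,\ldots,d_m$ without common zeros in $\PP^m$. We assume $1\leq d_0\leq d_1\leq d_2$ and $d_3,\ldots,d_m\geq2$. No inequality between the two groups of degrees is required. We put
$$R=\C[x_0,\ldots,x_m]/(f_3,\ldots,f_m),\qquad A=R/(f_0,f_1,f_2),\qquad X=\operatorname{Proj}R,$$
$$s=d_0+d_1+d_2,\qquad \sigma=\sum_{i=3}^m(d_i-1)\geq2 .$$
The socle degree of $A$ is $M=s+\sigma-3$, and $\omega_X=\OO_X(\sigma-3)$. The annihilator in $U^*$ of a point or linear subspace $W$ of $\PP^m$ is written $W^\perp$. We use the same letter for a point and for a vector representing it.

For $z\in U^*$ we write $U_z=\ker z\subset U$ and $C_z=X\cap V(z)$. If $X$ is reduced and $z$ is general, then $C_z$ is a reduced complete intersection curve spanning $\PP(U_z)$, with
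$$\omega_{C_z}=\OO_{C_z}(\sigma-2),\qquad \bigoplus_kH^0(\OO_{C_z}(k))=R/zR.$$

\begin{prop}\label{prop:dual}
If $\mu_z\colon A_{t-1}\to A_t$ is injective for all $t\leq\lceil M/2\rceil$, then all the maps $\mu_z$ have maximal rank.
\end{prop}
\begin{proof}
Since $A$ is Gorenstein, the transpose of $A_{t-1}\to A_t$ is $A_{M-t}\to A_{M-t+1}$.
\end{proof}

\subsection{The syzygy bundle}
The rank two bundle $E$ on $X$ is defined by
$$0\to E\to\bigoplus_{i=0}^2\OO_X(-d_i)\xrightarrow{(f_0,f_1,f_2)}\OO_X\to0 .$$
We denote by $\PP(E)$ the bundle of lines in $E$.

From here to the end of Section \ref{sec:line} we argue by contradiction, under the following assumption.
\begin{itemize}
\item[(H)] $X$ is reduced, $t$ is an integer with $2t\leq s$, and $\mu_z\colon A_{t-1}\to A_t$ is not injective for any $z$.
\end{itemize}

\begin{prop}\label{prop:family}
There are $r\geq1$ and bihomogeneous polynomials $g_i(x,z)\in R_{t-d_i}\otimes S^rU$ and $Q(x,z)\in R_{t-1}\otimes S^{r-1}U$ such that
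\begin{equation}\label{eq:syz}
g_0f_0+g_1f_1+g_2f_2=z(x)\,Q .
\end{equation}
For general $z$, the form $g_2(\cdot,z)$ is not identically zero on $C_z$.
\end{prop}
\begin{proof}
The map $\mu_z$ is a matrix of linear forms in $z$ which is nowhere injective. So it has a nonzero homogeneous polynomial vector in its kernel. Let $Q$ be a lift of this vector to $R_{t-1}$. Every coefficient of $zQ$, as a polynomial in $z$, belongs to $(f_0,f_1,f_2)$. This gives \eqref{eq:syz}.

For general $z$, the sequence $z,f_0,f_1$ is regular in $R$. Suppose that $g_2$ vanishes on $C_z$, that is, $g_2\in zR$. Then $(g_0,g_1)$ is a multiple of $(f_1,-f_0)$ modulo $z$, so $zQ\in z\cdot(f_0,f_1,f_2)$. Hence $Q(\cdot,z)$ is zero in $A$, which is false for general $z$.
\end{proof}

Thus $g=(g_0,g_1,g_2)$ restricts to a section of $E(t)$ on each $C_z$.

\begin{definition}
A \emph{model} is a resolution of singularities $\pi\colon Y\to X_1$ of an irreducible component $X_1$ of $X$. On $Y$ we write $E$ and $H$ for the pullbacks of $E$ and of the hyperplane class, and $\widetilde C_z$ for the pullback of $V(z)$. For $y\in\widetilde C_z$ with $g(\pi(y),z)\neq0$ we put
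$$\gamma(y,z)=[g(\pi(y),z)]\in\PP(E_y).$$
\end{definition}
For general $z$ the curve $\widetilde C_z$ is smooth and irreducible.

\section{Line subsheaves of the syzygy bundle}\label{sec:sub}
On a smooth surface, a rational section of $\PP(E)$ is given by a divisor $D$ and a section $h=(h_0,h_1,h_2)$ of $E(D)$ with finitely many zeros. These zeros are its points of indeterminacy.

\begin{prop}\label{prop:slope}
Let $Y$ be a model, and let $h$ be a section of $E(D)$ on $Y$ with finitely many zeros and with $h_2\neq0$. Then
$$D\cdot H\geq(d_0+d_2)H^2 .$$
\end{prop}
\begin{proof}
The zero scheme $Z$ of $h$ is defined by the three sections $h_i\in H^0(D-d_iH)$. Its length is
$$c_2(E(D))=D^2-s\,D\cdot H+(d_0d_1+d_0d_2+d_1d_2)H^2 .$$
For general $u\in R_{d_1-d_0}$, the section $h_0+uh_1$ does not vanish identically on any component of the divisor of $h_2$. So $V(h_0+uh_1,h_2)$ is a finite scheme containing $Z$, of length
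$$(D-d_0H)\cdot(D-d_2H)=D^2-(d_0+d_2)D\cdot H+d_0d_2H^2 .$$
Comparing the lengths gives $d_1(d_0+d_2)H^2\leq d_1\,D\cdot H$.
\end{proof}

\begin{cor}\label{cor:nodescent}
Let $Y$ be a model. Suppose that $\widetilde C_z$ is smooth and irreducible and that $g_2(\cdot,z)$ is not identically zero on it. Then no rational section of $\PP(E)$ over $Y$ is regular at every point of $\widetilde C_z$ and agrees generically with $\gamma(\cdot,z)$ on that curve.
\end{cor}
\begin{proof}
Suppose that $(D,h)$ gives such a section. Then $h$ has no zeros on $\widetilde C_z$, so $g=\varphi h$ on this curve, for a nonzero section $\varphi$ of $\OO(tH-D)$. Thus $h_2\neq0$ and $D\cdot H\leq tH^2$. But $2t\leq s\leq d_0+2d_2$ gives $t<d_0+d_2$. This contradicts Proposition \ref{prop:slope}.
\end{proof}

The next lemma is classical; compare \cite{HM} for its formal version.

\begin{lm}\label{lm:extend}
Let $Y$ be a model with $\widetilde C_z$ smooth and irreducible. A holomorphic section of $\PP(E)$ over a neighborhood of $\widetilde C_z$ coincides near that curve with a rational section.
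\end{lm}
\begin{proof}
Since $\PP(E)$ is birationally trivial, it is enough to show that a meromorphic function $\varphi$ near $\widetilde C_z$ is rational. The form $z$ and two general linear forms give a generically finite morphism $Y\to\PP^2$ for which $\widetilde C_z$ is the preimage of the line at infinity. The morphism is finite over a neighborhood of that line.

Let $(u_i)$ be a basis of $\C(Y)$ over $\C(\PP^2)$, and let $(u_i^*)$ be the dual basis for the trace form. Each $\operatorname{Tr}(\varphi u_i)$ is meromorphic on the complement of a large ball of $\C^2$ in $\PP^2$. By the Hartogs--Levi theorem it extends to $\PP^2$, so it is rational. Hence $\varphi=\sum_i\operatorname{Tr}(\varphi u_i)u_i^*$ is rational.
\end{proof}

\section{Differential lemmas}\label{sec:diff}
For $w\in U^*$, let $\partial_w$ denote the derivative with respect to $z$ in the direction $w$. We write $f=(f_0,f_1,f_2)$, and $\times$ for the cross product of $\C^3$.

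\begin{lm}\label{lm:diff}
There is a homogeneous rational map $v\colon U^*\dashrightarrow U$ with $z(v(z))=0$ such that, for general $z$, every $x\in C_z$ and every $w\in x^\perp$,
\begin{equation}\label{eq:wedge}
g(x,z)\times\partial_wg(x,z)=w(v(z))\,f(x).
\end{equation}
If $2t<s$, then $v=0$.
\end{lm}
\begin{proof}
Differentiating \eqref{eq:syz} gives
$$\partial_wg\cdot f=w(x)Q+z(x)\,\partial_wQ .$$
So, for $x\in C_z$ and $w\in x^\perp$, both $g$ and $\partial_wg$ are orthogonal to $f(x)\neq0$. Therefore $g\times\partial_wg=\omega_x(w)f(x)$ for a linear function $\omega_x$ on $x^\perp$. By Euler's identity $\omega_x(z)=0$.

The dual of $x^\perp/\langle z\rangle$ is $U_z/\langle x\rangle$. Hence $\omega$ is a section of $\mathcal Q(k)$ on $C_z$, where $k=2t-s\leq0$ and
$$0\to\OO_{C_z}(k-1)\to U_z\otimes\OO_{C_z}(k)\to\mathcal Q(k)\to0 .$$
The map $H^1(\OO_{C_z}(k-1))\to U_z\otimes H^1(\OO_{C_z}(k))$ is the transpose of the multiplication
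$$(R/zR)_1\otimes(R/zR)_{\sigma-2-k}\to(R/zR)_{\sigma-1-k}.$$
This multiplication is surjective because $\sigma-2-k\geq0$. It follows that $H^0(\mathcal Q(k))$ is zero for $k<0$ and equals $U_z$ for $k=0$. This defines $v(z)$ uniquely. The same argument applies to the generic hyperplane over the function field of $U^*$, so $v$ is rational. It is homogeneous by uniqueness.
\end{proof}

Formula \eqref{eq:wedge} shows that, for fixed $y$, the derivative of $\gamma(y,\cdot)$ vanishes in every direction $w\in\pi(y)^\perp$ with $w(v(z))=0$.

If $v\neq0$, we denote by $T\subset\PP^m$ the closure of the image of $[z]\mapsto[v(z)]$. It is an irreducible variety.

\begin{lm}\label{lm:foliation}
Assume $v\neq0$, so that $2t=s$. The following properties hold.
\begin{enumerate}
\item[\it i)] For general $z$, the section $g$ has no zero on $C_z$ other than possibly $v(z)$. Moreover $g_2$ does not vanish identically on any component of $C_z$.
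\item[\it ii)] The field of hyperplanes $[z]\mapsto v(z)^\perp/\langle z\rangle$ on $\PP(U^*)$ is integrable.
\item[\it iii)] If $\dim T\leq1$, then $T$ is a line and $v(z)=T\cap V(z)$.
\end{enumerate}
\end{lm}
\begin{proof}
{\it i)} If $x\neq v(z)$, there is $w\in x^\perp$ with $w(v(z))\neq0$, and \eqref{eq:wedge} gives $g(x,z)\neq0$. The first coordinate of \eqref{eq:wedge} reads
\begin{equation}\label{eq:first}
g_1\,\partial_wg_2-g_2\,\partial_wg_1=w(v(z))\,f_0(x).
\end{equation}
Suppose that $g_2$ vanished on $C_z\cap X_1$ for a component $X_1$ and general $z$. Then the left side would vanish for $x\in X_1$. This is impossible, as $f_0$ is not identically zero on $X_1$.

{\it ii)} Let $\alpha$ be the rational $1$-form on $U^*$ given by $\alpha_z(w)=w(v(z))$, and let $\beta=\alpha\wedge d\alpha$. The form $\alpha$ is homogeneous and is annihilated by the Euler field. So $\beta$ is also annihilated by the Euler field, that is, $\beta_z\in\bigwedge^3U_z$.

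Take $z$ general and $x\in C_z$ with $f_0(x)\neq0$. By \eqref{eq:first}, the restriction of $\alpha$ to the linear space $x^\perp$ is a constant multiple of $g_1\,dg_2-g_2\,dg_1$. Therefore $\beta$ restricts to zero on $x^\perp$, which means $\beta_z\wedge x=0$. These points $x$ span $U_z$, and $\dim U_z=m\geq4$. Hence $\beta_z=0$, and the Frobenius theorem applies.

{\it iii)} The variety $T$ is not a point, since $z(v(z))=0$. If it is a curve, then $\{(p,[z])\mid p\in T,\ z(p)=0\}$ is irreducible of dimension $m$ and contains the graph of $v$. So it is the closure of that graph. A general hyperplane therefore meets $T$ only at $v(z)$, and $T$ is a line.
\end{proof}

\section{Smooth surfaces containing a line}\label{sec:line}
In this section $X$ is smooth, and $\delta=H^2=d_3\cdots d_m$. Since there are at least two factors, $\delta\geq\sigma+2$. We begin with a special case of the Kronecker--Castelnuovo theorem.

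\begin{lm}\label{lm:irred}
The hyperplanes $z$ for which $C_z$ is not integral lie in a closed subset of codimension at least two in $\PP(U^*)$.
\end{lm}
\begin{proof}
A general pencil is a Lefschetz pencil, so each of its members is a connected curve with at most one singular point, a node. Suppose that one member is reducible. Then it consists of two smooth curves meeting only at the node. Its dualizing sheaf $\OO(\sigma-2)$ has a section which does not vanish at the node. On either component this section is a differential whose only pole is one simple pole, contradicting the residue theorem. So all members of a general pencil are integral.
\end{proof}

\begin{prop}\label{prop:line}
If $v\neq0$, then $T$ is not a line contained in $X$.
\end{prop}
\begin{proof}
Suppose that it is. By adjunction $T^2=1-\sigma$. The hyperplanes through $T$ cut out a base point free system in $|H-T|$, and $(H-T)^2=\delta-1-\sigma>0$. So the general member of this system is irreducible.

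Let $p\in T$ be general. Let $Y\to X$ be the blow-up of $p$, with exceptional curve $F$, and let $T'$ be the strict transform of $T$. Then
$$H\cdot T'=1,\qquad H\cdot F=0,\qquad F\cdot T'=1,\qquad T'^2=-\sigma .$$
The curves $\widetilde C_z-F$, for $z\in p^\perp$, form a base point free system. Their total space $\Gamma\subset Y\times\PP(p^\perp)$ is a $\PP^{m-2}$-bundle over $Y$. Let $q\colon\Gamma\to\PP(p^\perp)$ be the second projection.

For general $z\in p^\perp$ we have $v(z)=p$. So, by \eqref{eq:wedge}, $\gamma$ is constant on the general fiber of $\Gamma\to Y$. It therefore descends to a rational section on $Y$, given by some $(D,h)$. On $\Gamma$ we have $g=\varphi h$, where $\varphi$ is a section of $\OO(tH-D)\boxtimes\OO(r)$. By Lemma \ref{lm:foliation} {\it i)}, $h_2\neq0$.

\medskip\noindent
{\em Claim.} $D$ is numerically equivalent to $tH+\mu T'-\nu F$, for some rational numbers $\mu$ and $\nu\geq0$.

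\begin{proof}[Proof of the Claim]
We examine the components $W$ of the divisor of $\varphi$. If $W$ dominates $\PP(p^\perp)$, then it is the preimage of $F$, by Lemma \ref{lm:foliation} {\it i)}. Otherwise $W$ maps onto a hypersurface $\Delta\subset\PP(p^\perp)$, because the fibers of $q$ are curves.

Suppose $\Delta\neq\PP(T^\perp)$. The closed set of Lemma \ref{lm:irred} has finitely many components, and a subvariety of codimension two in $\PP(U^*)$ lying in $\PP(p^\perp)$ for two points $p\in T$ is $\PP(T^\perp)$. As $p$ is general, $\Delta$ is not contained in that closed set. The hyperplanes tangent to $X$ at $p$ have codimension two in $\PP(p^\perp)$. Hence the general fiber of $q$ over $\Delta$ is irreducible. So $W=q^{-1}(\Delta)$, and its class is a rational multiple of $q^*\OO(1)$.

If $\Delta=\PP(T^\perp)$, then $q^{-1}(\Delta)$ has exactly two components. One is the preimage of $T'$, and the other is swept out by the members of $|H-T|$. Both classes are rational combinations of $T'$ and $q^*\OO(1)$.

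The Claim follows from $N^1(\Gamma)_{\mathbb Q}=N^1(Y)_{\mathbb Q}\oplus\mathbb Q\,q^*\OO(1)$.
\end{proof}

Put $\rho=d_0+d_2-t$. Since $2t=s$, we have $\rho=t-d_1\geq t-d_2$ and $2\rho\geq d_0$. Proposition \ref{prop:slope} gives
\begin{equation}\label{eq:lower}
\mu\geq\delta\rho .
\end{equation}
For $i=1,2$ with $h_i\neq0$, let $k_i$ be the order of $h_i$ along $T'$. Then
$$0\leq(D-d_iH-k_iT')\cdot T'=t-d_i-\sigma(\mu-k_i)-\nu .$$
So the least $k$ of these orders satisfies
\begin{equation}\label{eq:order}
\sigma k\geq\sigma\mu-\rho>0 .
\end{equation}
Both $h_1$ and $h_2$ therefore vanish along $T'$, and so $h_0$ does not. The relation $f_0h_0=-f_1h_1-f_2h_2$ now shows that $f_0$ vanishes along $T$ to order at least $k$. Intersecting the effective class $d_0H-kT$ with the nef class $H-T$ on $X$, we get $\sigma k\leq d_0(\delta-1)$. Together with \eqref{eq:order}, this yields
$$\sigma\mu\leq\rho+d_0(\delta-1)\leq(2\delta-1)\rho .$$
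This contradicts \eqref{eq:lower}, because $\sigma\geq2$.
\end{proof}

\section{Application: del Pezzo and K3 surfaces}\label{sec:app}
We keep the Notations of Section \ref{sec:setup}.

\begin{thm}\label{thm:inj}
Let $m\geq4$, and suppose that $X=V(f_3,\ldots,f_m)$ satisfies $(*)$. Then, for general $z\in U^*$, the map $\mu_z\colon A_{t-1}\to A_t$ is injective whenever $2t\leq d_0+d_1+d_2$.
\end{thm}
\begin{proof}
If not, (H) holds for some $t$. Let $g$, $\gamma$ and $v$ be as above.

\medskip\noindent
{\bf Case 1: $v=0$.} By Proposition \ref{prop:family}, there is a model $Y$ such that $g_2$ is not identically zero on the general $\widetilde C_z$. By \eqref{eq:wedge}, $\gamma(y,\cdot)$ is constant on $\PP(\pi(y)^\perp)$ for general $y$. So $\gamma$ descends to a rational section of $\PP(E)$ over $Y$. A general $\widetilde C_z$ avoids its points of indeterminacy. This contradicts Corollary \ref{cor:nodescent}.

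\medskip
From now on $v\neq0$. Fix a general point $[z_0]$. By Lemma \ref{lm:foliation} {\it ii)}, there is a small smooth connected hypersurface $\Lambda\subset\PP(U^*)$ through it whose tangent space at each $[z]$ is $v(z)^\perp/\langle z\rangle$. We shrink $\Lambda$ whenever necessary, so that all its points are general. For a model $Y$ put
$$\Gamma_\Lambda=\{(y,[z])\in Y\times\Lambda\mid y\in\widetilde C_z\}.$$
Consider a point of $\Gamma_\Lambda$ with $\pi(y)\neq v(z)$. Some $w\in v(z)^\perp$ does not vanish at $\pi(y)$, so $\Gamma_\Lambda\to Y$ is a submersion at this point. By Lemma \ref{lm:foliation} {\it i)}, $\gamma$ is holomorphic there, and by \eqref{eq:wedge} it is locally constant on the fibers. Therefore:
\begin{itemize}
\item[$(\dagger)$] near such a point, $\gamma$ is the pullback of a unique germ of a holomorphic section of $\PP(E)$ at $y$.
\end{itemize}

\medskip\noindent
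{\bf Case 2: some component of $X$ does not contain $T$.} Let $Y$ be a model of that component. Then $(\dagger)$ applies at $(y,[z_0])$ for every $y\in\widetilde C_{z_0}$. By uniqueness, the germs glue to a holomorphic section of $\PP(E)$ over a neighborhood of this compact curve. The section is rational by Lemma \ref{lm:extend}. This contradicts Corollary \ref{cor:nodescent}, whose hypothesis on $g_2$ holds by Lemma \ref{lm:foliation} {\it i)}.

\medskip\noindent
{\bf Case 3: $T=X$.} Then $X$ is irreducible; let $Y$ be a model. The map $[z]\mapsto[v(z)]$ has rank two, so its restriction to $\Lambda$ has rank at least one. Differentiating $z(v(z))=0$ gives $z(\partial_wv)=0$ for all $w\in v(z)^\perp$. So the differential of $v|_\Lambda$ takes values in the tangent line to $C_z$ at the smooth point $v(z)$. Hence $v|_\Lambda$ has rank one, and it is a submersion onto a smooth analytic curve $B\subset X$.

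For $b\in B$, let $l_b\subset\PP^m$ be the tangent line to $B$ at $b$. The fiber $\Lambda_b$ of $v|_\Lambda$ has dimension $m-2$ and is contained in $\PP(l_b^\perp)\cong\PP^{m-2}$. So it is an open subset of $\PP(l_b^\perp)$.

The pairs $(y,[z])$ with $\pi(y)\notin l_b$, $z\in l_b^\perp$ and $y\in\widetilde C_z$ form a projective bundle over $Y\setminus\pi^{-1}(l_b)$. On its nonempty open subset where $[z]\in\Lambda_b$, the derivative of $\gamma$ along the fibers vanishes by \eqref{eq:wedge}. Since the bundle is irreducible and $\gamma$ is rational, $\gamma$ descends to a rational section $\gamma_b$ of $\PP(E)$ over $Y$. It agrees generically with $\gamma(\cdot,z)$ on $\widetilde C_z$ for every $[z]\in\Lambda_b$.

Let $b_0=v(z_0)$, and choose $y_0\in\widetilde C_{z_0}$ with $\pi(y_0)\notin l_{b_0}$. Some $w\in l_{b_0}^\perp$ does not vanish at $\pi(y_0)$. Hence the map
$$\Gamma_\Lambda\to Y\times B,\qquad(y,[z])\mapsto(y,v(z)),$$
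is a submersion at $(y_0,[z_0])$. So, for all $b$ near $b_0$, the section $\gamma_b$ coincides near $y_0$ with the germ given by $(\dagger)$. Thus $\gamma_b=\gamma_{b_0}$ for these $b$.

Finally, no open subset of $\Lambda$ lies in a hyperplane $\PP(p^\perp)$, since otherwise $v$ would be constant on it. So there is $[z]\in\Lambda$ near $[z_0]$ such that $\widetilde C_z$ avoids the finitely many points of indeterminacy of $\gamma_{b_0}$. This contradicts Corollary \ref{cor:nodescent}.

\medskip\noindent
{\bf Case 4: none of the above.} Then $T$ lies on every component of $X$ and has dimension at most one. By Lemma \ref{lm:foliation} {\it iii)} it is a line. So $X$ is smooth by $(*)$, and this contradicts Proposition \ref{prop:line}.
\end{proof}

\begin{cor}\label{cor:all}
Let $A$ be any artinian complete intersection of degrees $2\leq d_0\leq\cdots\leq d_m$, with $m\geq4$. Then the general $\mu_z\colon A_{t-1}\to A_t$ is injective for $2t\leq d_0+d_1+d_2$. In particular, if all the degrees equal $d$, it is injective for $t\leq3d/2$.
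\end{cor}
\begin{proof}
For $i=m,m-1,\ldots,3$ in turn, replace $f_i$ by a general element of $(f_0,\ldots,f_i)_{d_i}$. This does not change the ideal. The linear system used at step $i$ has no base point on $V(f_{i+1},\ldots,f_m)$. So $X$ becomes smooth by Bertini's theorem, and Theorem \ref{thm:inj} applies.
\end{proof}

\begin{thm}\label{thm:WLP}
Let $X=V(f_3,\ldots,f_m)$ satisfy $(*)$, and let $f_0,f_1,f_2$ be any three forms without common zeros on $X$.
\begin{enumerate}
\item If $X$ is an intersection of two quadrics in $\PP^4$, then $A$ has the WLP.
\item Suppose that $X$ is an intersection of a quadric and a cubic in $\PP^4$, or of three quadrics in $\PP^5$. If $s=d_0+d_1+d_2$ is even, then $A$ has the WLP. If $s$ is odd, then all the general multiplication maps have maximal rank, except possibly $A_{(s-1)/2}\to A_{(s+1)/2}$.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) we have $\sigma=2$, so $M=s-1$ and $\lceil M/2\rceil=\lfloor s/2\rfloor$. In (2) we have $\sigma=3$, so $M=s$, and $\lceil M/2\rceil=\lfloor s/2\rfloor$ when $s$ is even. In these cases Theorem \ref{thm:inj} and Proposition \ref{prop:dual} give the WLP.

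If $\sigma=3$ and $s$ is odd, Theorem \ref{thm:inj} gives injectivity for $t\leq(s-1)/2$. Duality then gives surjectivity for $t\geq(s+3)/2$.
\end{proof}

\begin{rmk}
If $I$ is generated by quadrics, then $X$ can be chosen smooth. So Theorem \ref{thm:WLP} contains the case of five quadrics of \cite{AR}, as well as that of six quadrics. Condition $(*)$ also holds for singular surfaces such as $V(x_1x_2,\,x_3x_4)\subset\PP^4$. Thus every artinian complete intersection $(f_0,f_1,f_2,x_1x_2,x_3x_4)$ in five variables has the WLP.
\end{rmk}

\begin{rmk}\label{rmk:limits}
The bound of Theorem \ref{thm:inj} cannot be replaced by $2t\leq s+1$ in general. For the type $(2,2,3,2,2)$ we have $s=7$, $\dim A_3=14$ and $\dim A_4=11$.

For $\sigma\geq3$, however, the conjecture predicts injectivity up to $2t=s+\sigma-2$. The missing map in Theorem \ref{thm:WLP} (2) and the case of five cubics correspond to $2t=s+1$. Seven and eight quadrics correspond to $2t=s+2$. In these cases the section $\omega$ of Lemma \ref{lm:diff} has positive degree in $x$, so it no longer defines a single field of hyperplanes on $\PP(U^*)$. We have not settled these cases, nor that of surfaces which do not satisfy $(*)$.
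\end{rmk}

\end{document}
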